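\documentclass[preprint,onecolumn,times]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}\newcommand{\cL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ent}{\mathsf h}

\begin{document}
\begin{frontmatter}

\title{Nonlinear transport and the terminal field of the S-shaped instability
in two-dimensional superconductors beyond the Hartree approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fluctuation theory of the S-shaped $I$--$V$ characteristic of a
superconducting film, and of the magnetic field $B^*$ at which it disappears,
rests on the Hartree approximation to the time-dependent Ginzburg--Landau
equation with Langevin noise. We remove this approximation in the critical region
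around the upper critical field. In the scaling limit of that region, taken in
any order with the thermodynamic limit, we prove that the nonlinear conductivity
of the interacting model equals the equilibrium lowest-Landau-level pair density
at a temperature shifted by the drive. This gives a necessary and sufficient
condition for the S-shape and an exact formula for $B^*$. The Hartree instability
is real, but the Hartree value of $B^*$ is always strictly too low. When the
normal conductivity is large, it overestimates $B_{c2}-B^*$ by a factor of at
least $1.69$. We also obtain explicit two-sided bounds on $B^*$ and a criterion
without adjustable parameters: in this regime the characteristic is S-shaped
whenever the linear resistance is at most one ninth of its normal-state value.
The constant $1/9$ is optimal.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Superconductivity was discovered as an abrupt loss of resistance. In a thin film
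the loss is gradual, because thermally created Cooper pairs already carry current
in the normal state. An electric field breaks these pairs, so their current first
rises with the field and then falls. If the fall outweighs the growth of the
normal current, the $I$--$V$ characteristic becomes S-shaped.

This possibility goes back to Masker, Marcelja and Parks~\cite{masker} and to
Gor'kov~\cite{gorkov}. Tucker and Halperin~\cite{tucker} examined it for wires in
the Hartree approximation, and doubted that the approximation could be trusted
where the differential resistance is negative (see the account in~\cite{qiao}).
Interest revived with the voltage-driven nanowire studies of Vodolazov
\textit{et al.}~\cite{vodolazov}.

The later theory of the fluctuation-driven effect uses the time-dependent
Ginzburg--Landau (TDGL) equation with the cubic term $|\psi|^2\psi$ replaced by
$2\av{|\psi|^2}\psi$~\cite{ullah}. Tinh, Li and Rosenstein~\cite{tinh} computed
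the nonlinear current in a magnetic field in this way. Qiao
\textit{et al.}~\cite{qiao} located the onset of the S-shape at zero field, and
Dang and Tinh~\cite{dang} treated bulk samples in a field. Most recently, Vi
\textit{et al.}~\cite{vi} derived the Hartree current of a two-dimensional film,
fitted it to experiments, and located numerically the field $B^*$ at which the
S-shape ends. The replacement has no small parameter once the pairs interact
strongly. These works therefore leave open whether the interacting model has the
instability where they predict it, and how accurate $B^*$ is.

A second line of work concerns the lowest Landau level (LLL). Thompson and
Hu~\cite{thompson} showed that flux flow with velocity $v$ shifts the linear
instability by an amount proportional to $v^2$. Without noise, the flux-flow
conductivity near $B_{c2}$ is proportional to the pair density~\cite{troy}, and
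Li, Malkin and Rosenstein~\cite{lmr} computed it for the moving lattice. Blum and
Moore~\cite{blum} argued that the proportionality survives thermal noise to all
orders of LLL perturbation theory. Beyond linear response, their formula contains
the density of the \emph{driven} state, which they left undetermined.

In this work we determine the driven density and current without perturbation
theory in the interaction, and with estimates uniform in the size of the film.
The form of the answer is what Refs.~\cite{thompson,blum,lmr} suggest. What is
new is its proof for the stochastic equation, and the conclusions about the
S-shape that we draw from it with the help of exact inequalities for the LLL
density.

Section~\ref{s:model} sets up the model and the scaling regime.
Section~\ref{s:transport} derives the density, the current and the inequalities.
Section~\ref{s:S} applies them to the S-shaped characteristic and compares the
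outcome with Hartree theory. Sections~\ref{s:disc} and~\ref{s:conc} contain the
discussion and conclusions. Two technical estimates are proved in the appendices.

\section{The quasi-two-dimensional TDGL model in the comoving frame}
\label{s:model}

\subsection{Description of the film}

We use the model and the units of Ref.~\cite{vi}. With reduced temperature $\cT$,
perpendicular field $\cB$, uniform electric field $\cE$ along $y$, and
fluctuation strength $\omega$,
\begin{equation}
(\partial_\tau+i\cE y)\psi-\tfrac12\mathbf D^2\psi-\tfrac12(1-\cT)\psi
+|\psi|^2\psi=\zeta ,
\label{tdgl}
\end{equation}
where $\mathbf D=(\partial_x-i\cB y,\partial_y)$ and
$\av{\zeta^*(\mathbf r,\tau)\zeta(\mathbf r',\tau')}
=2\omega\cT\delta(\mathbf r-\mathbf r')\delta(\tau-\tau')$.
The current density is $j=k\cE+j_s$. Here $k$ is the normal conductivity and
$j_s=\mathrm{Re}\av{\psi^*iD_y\psi}$, with the sign for which $\cE j_s$ is the
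absorbed power.

In the frame moving along $x$ with velocity $v=\cE/\cB$, the operator
$\partial_\tau+i\cE y$ becomes $\partial_\tau-vD_x$. The ladder operator
$b=(iD_y-D_x)/\sqrt{2\cB}$ and the level index $\cN=b^\dagger b$ satisfy
\[
-\tfrac12\mathbf D^2=\cB(\cN+\tfrac12),\qquad
D_x=\sqrt{\cB/2}\,(b^\dagger-b),\qquad iD_y=\sqrt{\cB/2}\,(b^\dagger+b).
\]
In this frame we take a square torus with $N$ flux quanta. Equation~\eqref{tdgl}
needs an ultraviolet cutoff, and we keep the Landau levels $0,\dots,M$, with
$M\ge1$ fixed but arbitrary. The results do not depend on $M$. We write $P$ for
the projector on these levels, and $P_0$ for the projector on the LLL
$\cL_N\cong\mathbb C^N$.

\subsection{Dimensionless variables and the scaling regime}

Introduce
\begin{equation}
g=\sqrt{\frac{\omega\cT\cB}{2\pi}},\quad \eps=\frac g\cB,\quad
\alpha=\frac{\cT+\cB-1}{2g},\quad u=\frac v{\sqrt{2g}},\quad K=\frac k\eps ,
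\label{scales}
\end{equation}
and put $\lambda=u\sqrt\eps$, $\psi=\sqrt g\,\phi$ and $t=g\tau$. Lengths are now
measured in units of $\cB^{-1/2}$. Integrals use the measure $dA=d^2x/2\pi$, for
which the torus has area $N$. We use the real scalar product
$(\phi,\phi')=\mathrm{Re}\int\bar\phi\,\phi'\,dA$, and $\nabla$ is the
corresponding gradient in field space. Equation~\eqref{tdgl} becomes
\begin{gather}
d\phi=\Big[-\tfrac12\nabla H^\eps+\frac\lambda\eps V\phi\Big]dt+dB,
\qquad V=P(b^\dagger-b)P,
\label{sde}\\
H^\eps=\eps^{-1}(\phi,\cN\phi)+\alpha\|\phi\|^2+\tfrac12\int|\phi|^4,\notag
\end{gather}
with $B$ a standard Brownian motion. This is a nondegenerate finite-dimensional
diffusion with quartic confinement. It has a unique stationary law $\mu$, all of
whose moments are finite. For $u\ne0$ it violates detailed balance.

We define the supercurrent by the power absorbed from the drive. Thus
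$j_s=\eps\cE\sigma$, where
\begin{equation}
\sigma=\frac{\eps}{2\lambda N}\av{(V\phi,\nabla H^\eps)}
=\frac{\av{(\phi,(b+b^\dagger)\phi)}}{2\lambda N}
-\frac{\eps}{\lambda N}\av{((1-P)b^\dagger\phi,|\phi|^2\phi)} .
\label{sigma}
\end{equation}
The second form follows from $[\cN,V]=P(b+b^\dagger)P$ and
$(D_x\phi,|\phi|^2\phi)=0$. Its first term is the usual current. The last term
arises because the cutoff depends on the vector potential; it is $O(\eps/u)$ by
Eqs.~\eqref{moments} and~\eqref{high} below. The total current and the linear
resistance are
\begin{equation}
j=\eps\cB\sqrt{2g}\;u\,(K+\sigma),\qquad
\frac R{R_n}=\frac K{K+\sigma|_{u\to0}} .
\label{jR}
\end{equation}

By the \emph{scaling limit} we mean any sequence with $\eps\to0$ and
$N\to\infty$, at arbitrary relative rates, along which $\alpha$ and $u>0$
converge. The limit of $u$ may be zero, so linear response is included. The
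quartic coupling in~\eqref{sde} stays equal to one. Constants $C,c>0$ below may
depend on $M$ and on bounds for $|\alpha|$ and $u$, but not on $\eps\le1$ or $N$.

\subsection{The equilibrium scaling function and its Hartree approximation}

On $\cL_N$ let $S=\|\phi\|^2$, $Q=\int|\phi|^4$ and
\begin{equation}
H_a=aS+\tfrac12Q,\qquad f_N(a)=-\frac1N\ln\int_{\cL_N}e^{-H_a},\qquad
n_N(a)=f_N'(a)=\frac{\av S}N .
\end{equation}
We show in~\ref{a:gibbs} that $f_N$ converges to a function $f$. It is concave,
so $n=f'$ is nonincreasing and $n_N\to n$ at its points of continuity. We write
$n(a\pm)$ for the one-sided limits. Up to normalization, $n$ is the LLL scaling
function of the equilibrium magnetization, and $-n'$ is that of the specific
heat~\cite{tesanovic,rmp}.

Let $n_1(a)$ and $n_H(a)$ be the positive solutions of
\begin{equation}
n_1(a+n_1)=1,\qquad n_H(a+2n_H)=1 .
\end{equation}
In the scaling limit the time integrals of Ref.~\cite{vi} are dominated by their
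exponential tails, and the Hartree conductivity found there reduces to
$\sigma=n_H(\alpha+u^2)$.

\section{Cooper-pair density and transport in the interacting model}
\label{s:transport}

We use the following theorem of Bogachev and R\"ockner~\cite{br,bkrs}. Let a
probability measure $\rho$ on $\mathbb R^m$ solve the stationary Fokker--Planck
equation for the generator $\frac D2\Delta+w\cdot\nabla$, with $w\in L^2(\rho)$.
Then $\rho$ has a density, and
\begin{equation}
D\,\nabla\ln\rho=2\,\Pi w ,
\label{proj}
\end{equation}
where $\Pi$ is the orthogonal projection in $L^2(\rho)$ on the closure of the
gradients of test functions. If all moments of $\rho$ are finite, this closure
contains the gradients of polynomials.

\subsection{Cooper-pair density under drive}

Write $\phi=\sum_{l\le M}(b^\dagger)^l\phi_l/\sqrt{l!}$ with $\phi_l\in\cL_N$.
We show in~\ref{a:mom} that for every $p$
\begin{equation}
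\sup_x\Big(\av{|\phi(x)|^p}+\sum_l\av{|\phi_l(x)|^p}\Big)\le C_p .
\label{moments}
\end{equation}
Stationarity of $\|\phi\|^2$ gives
$\av{\eps^{-1}(\phi,\cN\phi)+\alpha\|\phi\|^2+\int|\phi|^4}=(M+1)N$. Since
$\alpha|\phi|^2+|\phi|^4\ge-\alpha^2/4$,
\begin{equation}
\av{(\phi,\cN\phi)}\le C\eps N .
\label{high}
\end{equation}

The higher levels are thus weakly occupied, but they are coupled to $\phi_0$ with
the large coefficient $\lambda/\eps$. As in the derivation of amplitude
equations~\cite{bh}, we remove this coupling by a change of variable,
\[
X=\phi_0-\lambda\phi_1 .
\]
Components $0$ and $1$ of $(\cN-\lambda V)\phi$ are $\lambda\phi_1$ and
$\phi_1-\lambda\phi_0+\sqrt2\lambda\phi_2$, where $\phi_2=0$ if $M=1$. Their
combination in the equation for $X$ is
$\lambda^2(X+\lambda\phi_1-\sqrt2\phi_2)$, and $\lambda^2/\eps=u^2$. Therefore
\begin{gather}
dX=\big[-\tfrac12\nabla H_a(X)+r\big]dt+\sqrt{1+\lambda^2}\,d\tilde B,
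\qquad a=\alpha+u^2,
\label{X}\\
r=-u^2(\lambda\phi_1-\sqrt2\phi_2)-P_0\big(|\phi|^2\phi-|X|^2X\big)
+\lambda P_0b\,(|\phi|^2\phi),\notag
\end{gather}
with $\tilde B$ a standard Brownian motion on $\cL_N$. This equation is exact.

By~\eqref{moments} and~\eqref{high}, the first and last terms of $r$ have mean
square norm $O(\eps N)$, and so does $\phi-X$. The mean square norm of the middle
term is at most
\[
C\Big\langle\int(|\phi|+|X|)^5\,|\phi-X|\Big\rangle
\le C\Big\langle\int(|\phi|+|X|)^{10}\Big\rangle^{1/2}\av{\|\phi-X\|^2}^{1/2}.
\]
Hence $\av{\|r\|^2}\le C\sqrt\eps\,N$.

The law $\rho$ of $X$ solves the stationary Fokker--Planck equation
of~\eqref{X} with $r$ replaced by its conditional mean $\bar r$ given $X$.
Equation~\eqref{proj} gives
\[
(1+\lambda^2)\nabla(\ln\rho+H_a)=\lambda^2\nabla H_a+2\Pi\bar r .
\]
The Fisher information of $\rho$ relative to equilibrium therefore obeys
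\begin{equation}
I_a(\rho)\equiv\av{\|\nabla(\ln\rho+H_a)\|^2}\le C\sqrt\eps\,N .
\label{fisher}
\end{equation}
From now on $a$ denotes the limit of $\alpha+u^2$, which changes
$I_a(\rho)/N$ by $o(1)$.

A small value of $I_a/N$ does not by itself exclude a metastable state, because
$H_a$ is not convex for $a<0$. We exclude it by locality and translation
invariance; $\rho$ is invariant under magnetic translations because $\mu$ is
unique. Let $F_a(\rho)=\av{H_a}-\ent(\rho)$, with $\ent$ the differential
entropy. We prove in~\ref{a:gibbs} that invariance, the moment bounds and
$I_a(\rho)/N\to0$ imply $F_a(\rho)/N\to f(a)$.

For every $a'$, the Gibbs variational inequality gives
\[
f_N(a')\le F_{a'}(\rho)/N=F_a(\rho)/N+(a'-a)\av{\|X\|^2}/N .
\]
Every limit point $\bar n$ of $\av{\|X\|^2}/N$ thus satisfies
$f(a')\le f(a)+(a'-a)\bar n$ for all $a'$, that is,
\begin{equation}
n(a+)\le\bar n\le n(a-) .
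\label{dens}
\end{equation}

\subsection{Electric current and renormalized resistance}

Applied to the full process~\eqref{sde}, Eq.~\eqref{proj} reads
$\nabla\ln\mu=-\nabla H^\eps+2(\lambda/\eps)\Pi V\phi$. The vector field $V\phi$
is divergence free because $V$ is antisymmetric, so
$\av{(V\phi,\nabla\ln\mu)}=0$. Together with~\eqref{sigma} this gives
\[
N\sigma=\av{\|\Pi V\phi\|^2}.
\]
The field $V\phi+2b\phi=P(b^\dagger+b)\phi$ is a gradient. The squared distance
from $V\phi$ to the gradients is therefore at most
$4\av{\|b\phi\|^2}=4\av{(\phi,\cN\phi)}$, and
\begin{equation}
\av{\|V\phi\|^2}-4\av{(\phi,\cN\phi)}\le N\sigma\le\av{\|V\phi\|^2}.
\label{sandwich}
\end{equation}
These bounds hold at every temperature, field and drive. Now
$V\phi-b^\dagger\phi_0$ involves only the higher levels, and
$\|b^\dagger\phi_0\|=\|\phi_0\|$. By~\eqref{high},
$\sigma=\av{\|X\|^2}/N+O(\sqrt\eps)$, uniformly as $u\to0$. With~\eqref{dens} we
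have proved the following.

\medskip\noindent\textbf{Result 1.}
\emph{In the scaling limit, all limit points of the conductivity $\sigma$ and of
the density $\av{\|\phi\|^2}/N$ lie in $[n(a+),n(a-)]$, where $a$ is the limit of
$\alpha+u^2$. Wherever $n$ is continuous, the current is}
\begin{equation}
j=\cE\left[k+\eps\,n\!\left(\frac{\cT+\cB-1+\cE^2/\cB^2}{2g}\right)+o(\eps)\right].
\label{main}
\end{equation}

\subsection{Exact inequalities for the scaling function}

The function $n$ is not known in closed form, but four inequalities suffice for
our purposes. In this subsection averages are taken with the weight $e^{-H_a}$.

\emph{Upper bound on the density.} Put $G=aS+Q-N$. If $F$ is homogeneous of
degree $2m$, integrating the divergence of $F\phi\,e^{-H_a}$ gives
$\av{FG}=m\av F$. The choice $F=1$ gives $a\av S+\av Q=N$. Since $Q\ge S^2/N$,
\begin{equation}
n_N(a)\le n_1(a).
\label{up}
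\end{equation}

\emph{Lower bound on the specific heat.} The choices $F=S$ and $F=Q$ give
$\av{SG}=Nn_N$ and $\av{G^2}=N(2-an_N)$. Since $\av G=0$ and
$\mathrm{Var}\,S=-Nn_N'$, the Cauchy--Schwarz inequality yields
\begin{equation}
-n_N'\ge\frac{n_N^2}{2-an_N}.
\label{heat}
\end{equation}
Equivalently, the generalized Abrikosov ratio $\beta=(1-an_N)/n_N^2$ is a
nondecreasing function of $a$. Equality holds for every curve of constant
$\beta$, and in particular for $n_H$.

\emph{Strict lower bound on the density.} The LLL kernel of the torus equals
$1+o(1)$ on the diagonal as $N\to\infty$. Integration by parts therefore gives
$\av{\|\frac12\nabla H_a\|^2}=\frac14\av{\Delta H_a}=N[a+2n_N+o(1)]$. For
$Z=\frac12\nabla H_a-\phi/n_N$ it follows that
\begin{equation}
\av{\|Z\|^2}/N=a+2n_N-1/n_N+o(1).
\label{CR}
\end{equation}
This already shows $n\ge n_H$. To make the inequality strict, let $\tilde e_0$ be
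the normalized periodized Gaussian orbital, and write $\phi=c\,\tilde e_0+\chi$
with $\chi\perp\tilde e_0$. By the symmetry identity~\eqref{schur}, the left side
of~\eqref{CR} equals $\av{|\partial_{\bar c}U-c/n_N|^2}$, where
$U(c)=H_a(\phi)-H_a(\chi)$.

Given $\chi$, the variable $c$ has density proportional to $e^{-U}$. Here $U$ is
a quartic polynomial with leading term $(\frac14+o(1))|c|^4$. Its other
coefficients are bounded in mean by~\eqref{moments}, so with probability at least
$\frac12$ they lie in a fixed compact set. The conditional mean of
$|\partial_{\bar c}U-c/n_N|^2$ is continuous in the coefficients and in $n_N$,
and it is positive because the cubic polynomial does not vanish identically.
Hence~\eqref{CR} is bounded below by a positive constant, and
\begin{equation}
n(a\pm)\ge n_H(a)+c_0,
\label{low}
\end{equation}
with $c_0>0$ uniform on bounded ranges of $a$.

\emph{Upper bound on the specific heat for $a>0$.} Cordero-Erausquin, Fradelizi
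and Maurey~\cite{cfm} proved that if $\mathrm{Hess}\,H\ge\kappa>0$ and
$\av{\nabla F}=0$, then $\mathrm{Var}\,F\le\av{\|\nabla F\|^2}/2\kappa$. Since
$Q$ is convex and $H_a$ is even, this applies with $\kappa=2a$ and $F=S$:
\begin{equation}
-n_N'\le n_N/a\qquad(a>0).
\label{heatup}
\end{equation}

\section{S-shaped characteristics and comparison with the Hartree theory}
\label{s:S}

\subsection{The terminal field}

By~\eqref{jR} and Result~1, the limiting characteristic for $K>0$ is
\[
\cJ(u)=u\,[K+n(\alpha+u^2)] .
\]
We evaluate it only at points of continuity of $n$, and call it S-shaped if
$\cJ(u_1)>\cJ(u_2)$ for some $u_1<u_2$.

Put $a_i=\alpha+u_i^2$ and $w_i=[K+n(a_i)]^2$. By~\eqref{heat} and~\eqref{low},
$n$ is strictly decreasing, so $w_1>w_2$. After squaring, the condition
$\cJ(u_1)>\cJ(u_2)$ becomes $(a_1-\alpha)w_1>(a_2-\alpha)w_2$, which is linear in
$\alpha$. It holds for some pair exactly when $\alpha<\alpha^*(K)$, where
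\begin{equation}
\alpha^*(K)=\sup_{a_1<a_2}\left[a_1-\frac{(a_2-a_1)\,w_2}{w_1-w_2}\right].
\label{astar}
\end{equation}
The bracket is smaller than $a_1$, so the corresponding $u_i$ are real. If $n$ is
continuously differentiable, the same condition can be read from the sign of
$\cJ'$, which gives
\begin{equation}
\alpha^*(K)=\sup_a\left[a-\frac{K+n(a)}{2|n'(a)|}\right].
\label{astar2}
\end{equation}

If $n$ jumps at $a_m$, letting $a_1\uparrow a_m$ and $a_2\downarrow a_m$
in~\eqref{astar} shows that $\alpha^*\ge a_m$. Thus $n$ is continuous above
$\alpha^*$. For $\alpha>\alpha^*$ the convergence in Result~1 is consequently
uniform on bounded ranges of $u$. For $\alpha<\alpha^*$ we apply Result~1 at the
two points $u_1$ and $u_2$. This proves:

\medskip\noindent\textbf{Result 2.}
\emph{The limiting characteristic is S-shaped if and only if
$\alpha<\alpha^*(K)$. There is thus a single terminal field, given in the scaling
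variables by}
\begin{equation}
\cB^*=1-\cT+2g\,\alpha^*(k/\eps).
\label{Bstar}
\end{equation}
\emph{For $\alpha<\alpha^*$, the current of the model~\eqref{sde} has a
decreasing segment for all sufficiently small $\eps$ and large $N$. For
$\alpha>\alpha^*$, any decrease of $u(K+\sigma)$ on a bounded range of $u$ tends
to zero.}

\subsection{Comparison with the Hartree terminal field}

The Hartree threshold $\alpha_H$ follows from~\eqref{astar2} with $n_H$ in place
of $n$. With $y=n_H(a)$ we have $a=1/y-2y$ and $|n_H'|=y^2/(1+2y^2)$, so
\begin{equation}
\alpha_H(K)=\max_{y>0}\left[\frac1{2y}-3y-\frac K{2y^2}-K\right].
\label{aH}
\end{equation}
The maximum can be taken explicitly:
\begin{equation}
K=\frac y2+3y^3,\qquad \alpha_H=\frac1{4y}-5y-3y^3 .
\label{aHpar}
\end{equation}
In particular $\alpha_H/K\to-1$ for large $K$. The choice $y=2K$ in~\eqref{aH}
gives $\alpha_H\ge1/(8K)-7K$.

To compare the two theories, define, with $a=\alpha+u^2$,
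\[
\Gamma_u(y)=y\left[\frac{2u^2y}{2-ay}-1\right],\qquad 0<y\le n_1(a).
\]
In this range $ay<1$ and $y/(2-ay)$ increases with $y$. Hence $\Gamma_u$ is
strictly increasing wherever it is positive. The Hartree differential
conductivity is exactly $K-\Gamma_u(n_H)$. By~\eqref{heat}, the slope of
$u[K+n_N(\alpha+u^2)]$ is at most $K-\Gamma_u(n_N)$. Integrating and letting
$N\to\infty$ gives
\begin{equation}
\cJ(u_2)-\cJ(u_1)\le\int_{u_1}^{u_2}\big[K-\Gamma_u(n(\alpha+u^2))\big]\,du .
\label{compare}
\end{equation}
Wherever the Hartree slope is nonpositive, \eqref{low} gives
$\Gamma_u(n)>\Gamma_u(n_H)\ge K$. The exact current therefore falls faster than
the Hartree current on the whole Hartree unstable branch. At $\alpha=\alpha_H$
the Hartree slope vanishes at one point, and by~\eqref{low} the integrand
in~\eqref{compare} is negative in a neighborhood of that point. Hence
$\alpha^*>\alpha_H$.

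For an upper bound, let $\alpha>0$. Inequality~\eqref{heatup}, together with
$n_N\le1/a$, gives
\[
\frac d{du}\big[u\,n_N(\alpha+u^2)\big]\ge-n_N\,\frac{a-2\alpha}a
\ge-\max_{a>0}\frac{a-2\alpha}{a^2}=-\frac1{8\alpha}.
\]
There is thus no S-shape for $\alpha\ge1/(8K)$.

Finally we consider large $K$. The ratio $\beta=(1-an)/n^2$ is monotone and lies
in $[1,2]$, so it has a limit $\beta_\infty$ as $a\to-\infty$. Then
$n\sim|a|/\beta_\infty$ and $f\sim-a^2/2\beta_\infty$. When $N$ is a perfect
square, $\cL_N$ contains a translate of Abrikosov's square lattice, whose ratio
is $\beta_\square=1.180\ldots$~\cite{abrikosov}. A Gaussian trial measure of unit
variance, centered on the optimal multiple of this lattice, gives
$f(a)\le-a^2/2\beta_\square+O(|a|)$. Hence $\beta_\infty\le\beta_\square$. Taking
$a_1\sim-\theta K$ and $a_2$ fixed in~\eqref{astar}, we find
\[
\liminf_{K\to\infty}\frac{\alpha^*}K\ge
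-\theta-\frac\theta{(1+\theta/\beta_\infty)^2-1}
\;\xrightarrow[\theta\to0]{}\;-\frac{\beta_\infty}2 .
\]

\medskip\noindent\textbf{Result 3.}
\emph{For every $K>0$,}
\begin{equation}
\frac1{8K}-7K\;\le\;\alpha_H(K)\;<\;\alpha^*(K)\;\le\;\frac1{8K}.
\label{bounds}
\end{equation}
\emph{As $K\to\infty$, $\alpha^*\ge-(\beta_\square/2+o(1))K$, whereas
$\alpha_H=-(1+o(1))K$.}

\medskip
In the original variables, with $\cB_{c2}=1-\cT$, the bounds~\eqref{bounds} read
\begin{equation}
\frac{\omega\cT}{8\pi k}-14\,k\,\cB_{c2}\;<\;\cB^*-\cB_{c2}\;\le\;
\frac{\omega\cT}{8\pi k}
\end{equation}
to leading order in $\eps$. For $K\ll1$ they fix $\cB^*$ accurately and place it
above the mean-field line. For $K\gg1$ the Hartree theory gives
$\cB_{c2}-\cB^*\simeq2k\cB_{c2}$, while the true value is asymptotically at most
$\beta_\square k\cB_{c2}$. The ratio is $2/\beta_\square>1.69$.

\subsection{A resistive criterion for the instability}

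By~\eqref{jR}, the condition $R\le R_n/9$ means $\sigma|_{u\to0}\ge8K$. In the
scaling limit, Result~1 and~\eqref{up} then give $K\le m/8$, where
$m=n_1(\alpha)$, so that $\alpha=1/m-m$. The choice $y=m/4$ in~\eqref{aH} gives
\[
\alpha_H\ge\frac2m-\frac{3m}4-\frac{8K}{m^2}-K\ge\frac1m-\frac{7m}8>\alpha .
\]
Hence $\alpha<\alpha^*$ and the characteristic is S-shaped. Since Result~1
applies to every convergent sequence of parameters, the conclusion is uniform on
compact sets.

Conversely, for $K=1/(8\alpha)$ the limiting curve is not S-shaped,
by~\eqref{bounds}. Its resistance is $R/R_n=1/[1+8\alpha n(\alpha)]$, which tends
to $1/9$ as $\alpha\to\infty$ because $n_H\le n\le n_1$.

\medskip\noindent\textbf{Result 4.}
\emph{Let $(\alpha,K)$ range over a compact subset of
$\mathbb R\times(0,\infty)$. For all sufficiently small $\eps$ and large $N$, the
current of the model~\eqref{sde} has a decreasing segment whenever}
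\[
R\le R_n/9 .
\]
\emph{For the limiting characteristic, $1/9$ cannot be replaced by any larger
constant.}

\medskip
The number itself is familiar. A conductivity
$\sigma_n+\sigma_0/(1+E^2/E_0^2)$, of the Lorentzian type that appears in the
theory of Larkin and Ovchinnikov~\cite{lo}, gives a decreasing segment exactly
when $\sigma_0>8\sigma_n$, and noninteracting LLL pairs have this form. Result~4
shows that the same threshold remains sufficient at every interaction strength.

\section{Discussion}
\label{s:disc}

Equation~\eqref{main} determines a nonequilibrium characteristic from one
equilibrium function. It also implies that, within the scaling region, a finite
electric field acts on the excess conductivity exactly as the temperature shift
$\cT\to\cT+\cE^2/\cB^2$ acts in linear response. The full $I$--$V$ curve can thus
be predicted from the measured linear resistance, once the unit of electric field
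is known. The fluctuation strengths fitted in Ref.~\cite{vi}, roughly
$10^{-4}$ to $9\times10^{-2}$, correspond for $\cT\simeq\cB$ to $\eps$ between
$0.004$ and $0.12$. We have not refitted any data.

One consequence has no Hartree counterpart. Simulations indicate that the
two-dimensional LLL vortex lattice melts by a first-order
transition~\cite{hm,kn}. If $n$ does jump at a melting point $a_m$, then the
driven lattice produces a downward jump of the current at $u^2=a_m-\alpha$, and
$\alpha^*\ge a_m$ for every $K$. The S-shape would then persist at least up to the
melting field, however large $K$ is. This remark is conditional on the jump;
Results~1--4 hold with or without it.

The results have definite limits. They concern the clean model~\eqref{tdgl} at
prescribed uniform electric field, so they do not include pinning, heating, or
the formation of electric-field domains on the decreasing branch. They are
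asymptotic in $\eps$, and we give no rate of convergence for $\sigma$. Apart
from~\eqref{sandwich}, they do not cover fields far below $\cB_{c2}$, where the
Hartree formulas remain the available approximation. We have not treated the
thermoelectric response.

\section{Conclusions}
\label{s:conc}

Near the upper critical field, the nonlinear current of the interacting
stochastic TDGL model is given by the equilibrium LLL density at a shifted
temperature. The S-shaped characteristic is a property of this model, and is
present wherever the Hartree approximation predicts it. Its terminal field is
given by Eqs.~\eqref{astar} and~\eqref{Bstar}, lies strictly above the Hartree
value, and obeys the explicit bounds~\eqref{bounds}. A linear resistance of at
most $R_n/9$ guarantees the instability, which offers a direct test in
voltage-controlled experiments on weakly pinned films.

\appendix

\section{Moment bounds uniform in the size of the film}
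\label{a:mom}

Extend all fields quasi-periodically to the plane. The kernels $k_l$ of
$P_0b^l/\sqrt{l!}$ are polynomials times Gaussians, with
$|k_l(x,y)|\le Ce^{-|x-y|^2/8}$, and
\begin{equation}
\phi_l(x)=\int k_l(x,y)\phi(y)\,dA_y,\qquad
\phi(x)=\sum_l\int\overline{k_l(y,x)}\,\phi_l(y)\,dA_y .
\label{kernels}
\end{equation}
Fix $x_0$ and let $w(x)=e^{-\gamma\,\mathrm{dist}(x,x_0)}$, with the distance
taken on the torus and $0<\gamma\le1$. Define an operator $W$ by
$(W\phi)_l=P_0(w\phi_l)$, and let
\[
Y=(\phi,W\phi)=\sum_l\int w|\phi_l|^2 .
\]
Then $0\le W\le1$. Since $W$ acts in the same way on every level, it commutes
with $\cN$ and $V$. The singular part of the drift therefore cannot increase $Y$:
\[
(W\phi,(\cN-\lambda V)\phi)=(W\phi,\cN\phi)\ge0 .
\]

From $|w(y)-w(x)|\le\gamma|x-y|e^{|x-y|}w(x)$ and~\eqref{kernels} we obtain
\[
|W\phi-w\phi|\le C\gamma\,w\,(G_0*|\phi|),\qquad G_0(x)=e^{-|x|^2/32}.
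\]
The H\"older and Jensen inequalities, with $G_0*w\le Cw$, then give
\[
|(W\phi-w\phi,|\phi|^2\phi)|\le C\gamma\int w|\phi|^4 ,
\]
where $C$ does not depend on $\gamma$. Fix $\gamma$ so that $C\gamma\le\frac12$.
Since $\int w\le C$ and $Y\le C\int w|\phi|^2$,
\[
(W\phi,|\phi|^2\phi)\ge\tfrac12\int w|\phi|^4\ge cY^2 .
\]

Also $\mathrm{Tr}\,W\le C\int w\le C$. By It\^o's formula, the drift of $Y$ is at
most $-cY^2+CY+C$, and the rate of its quadratic variation is
$4\|W\phi\|^2\le4Y$. Stationarity of $Y^p$ gives
\[
\av{Y^{p+1}}\le C_p\big(\av{Y^p}+\av{Y^{p-1}}\big),
\]
so every moment of $Y$ is bounded uniformly in $N$, $\eps$ and $x_0$. Finally,
the reproducing property of the LLL kernel and~\eqref{kernels} give
$|\phi_l(x_0)|^2+|\phi(x_0)|^2\le CY$. This proves~\eqref{moments}. With $M=0$
and $\lambda=0$, the same argument applies to the equilibrium weight $e^{-H_a}$.

\section{Small Fisher information implies minimal free energy}
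\label{a:gibbs}

Let $\phi$ have a law $\rho$ on $\cL_N$ that is invariant under magnetic
translations. Assume that, as $N\to\infty$ along some sequence, all moments of
$\phi(x)$ are bounded uniformly in $x$ and $N$, and $I_a(\rho)/N\to0$. Let
$\phi'$ be an independent equilibrium field on $\cL_{N'}$, where $N'\to\infty$
arbitrarily. We prove
\begin{equation}
\limsup\big[F_a(\rho)/N-f_{N'}(a)\big]\le0 .
\label{goal}
\end{equation}
The $f_N(a)$ are bounded, by a Gaussian trial measure on one side and by
$Q\ge S^2/N$ on the other. Taking $\rho$ to be the equilibrium law
in~\eqref{goal} shows that $f=\lim f_N$ exists. Since $F_a(\rho)\ge Nf_N(a)$,
Eq.~\eqref{goal} then gives $F_a(\rho)/N\to f(a)$ in general.

The idea is to replace $\phi$ by $\phi'$ inside a large disc. It adapts Holley's
free-energy method for lattice systems~\cite{holley} to the LLL, where there is
no lattice of independent local variables.

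\emph{Step 1: local modes.} In the symmetric gauge the planar LLL has the
orthonormal basis $e_m=z^me^{-|z|^2/2}/\sqrt{m!}$, with $|z|^2=|x|^2/2$. Fix $d$.
Periodize and orthonormalize $e_0,\dots,e_{d-1}$ to obtain
$\tilde e_m\in\cL_N$. As $N\to\infty$, $\tilde e_m-e_m\to0$ in
$L^1\cap L^\infty$ of the cell centered at the origin.

Let $P_d$ project on their span, and write $\phi=\chi+\sum_mc_m\tilde e_m$ with
$P_d\chi=0$. Define $c'_m$ from $\phi'$ in the same way, and set
$\phi^\sharp=\chi+\sum_mc'_m\tilde e_m$.

On a torus of side $L$, the magnetic translations by $(L/N)\mathbb Z^2$ act
irreducibly on $\cL_N$~\cite{hr}. By Schur's lemma, the average of the translates
of $P_d$ is $d/N$ times the identity. For any random vector $Z$ with invariant
law,
\begin{equation}
\av{\|P_dZ\|^2}=(d/N)\av{\|Z\|^2}.
\label{schur}
\end{equation}

\emph{Step 2: entropy.} The entropic form of the geometric Brascamp--Lieb
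inequality~\cite{barthe,cc} states that if orthogonal projectors satisfy
$\sum_it_iP_i=1$ with $t_i\ge0$, then $\ent(Z)\le\sum_it_i\ent(P_iZ)$. Apply it
to the translates of $P_d$ for $\phi'$, and to those of $1-P_d$ for $\phi$. This
gives $\ent(c')\ge(d/N')\ent(\phi')$ and $\ent(\chi)\ge(1-d/N)\ent(\phi)$. All
these entropies are finite, because the second moments and Fisher informations
are. Hence
\begin{equation}
\ent(c')-\ent(c\,|\,\chi)\ge d\,\big[\ent(\phi')/N'-\ent(\phi)/N\big].
\label{entropy}
\end{equation}

\emph{Step 3: local equilibrium.} Let $U_\chi(c)=H_a(\phi)$. We claim that
$e^{-U_\chi}$ satisfies a logarithmic Sobolev inequality with a constant that
depends only on $d$ and $a$.

The second derivative of $U_\chi$ along a unit vector $\xi$ in the range of $P_d$
is at least $2a+2\int|\phi|^2|\xi|^2$. Nonzero analytic functions vanish on null
sets. By compactness there is therefore $\eta_d>0$ such that, for large $N$,
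every such $\xi$ has $|\xi|\ge\eta_d$ on at least three quarters of the disc
$|z|\le1$, whose area is one.

Call $c$ bad if the Hessian at $c$ has an eigenvalue below $2$. Then
$\int|\phi|^2|\xi|^2\le1+|a|$ for some $\xi$. Take two bad points $c,\hat c$,
with fields $\phi,\hat\phi$. Intersect the sets belonging to their two directions
and to the direction of $\phi-\hat\phi$. The intersection $E$ has area at least
$\frac14$, and
\[
\tfrac14\eta_d^2\,|c-\hat c|^2\le\int_E|\phi-\hat\phi|^2\le4(1+|a|)/\eta_d^2 .
\]
All bad points thus lie in a ball whose radius $r_d$ does not depend on $\chi$.

Add to $U_\chi$ a radial function about the center of this ball. Its radial
derivative starts from zero, has slope $1+2|a|$ up to $r_d$, then has slope $-1$
until it returns to zero, and vanishes afterwards. The sum has Hessian at least
$1$, and the added function has oscillation bounded in terms of $d$ and $a$. The
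Bakry--\'Emery criterion and the Holley--Stroock lemma on bounded
perturbations~\cite{bgl} prove the claim.

By~\eqref{schur}, the relative Fisher information of the law of $c$ given $\chi$
has mean $(d/N)I_a(\rho)=o(1)$. Its relative entropy therefore has mean $o(1)$.
In other words, this conditional law minimizes the conditional free energy up to
$o(1)$. Comparing it with the law of $c'$ gives
\begin{equation}
\ent(c')-\ent(c\,|\,\chi)\le\av{H_a(\phi^\sharp)-H_a(\phi)}+o(1).
\label{local}
\end{equation}

\emph{Step 4: energy.} The moment bounds and Cauchy's estimates make the fields
tight for locally uniform convergence. Pass to a subsequence along which $\phi$
and $\phi'$ converge in law to planar fields, and the mean values of $S$ and $Q$
per flux quantum converge to $s,q$ and $s',q'$.

By Schur's lemma, the Taylor coefficients of the limit fields in the basis $e_m$
are orthogonal, with variances $s$ and $s'$. The fourth moments are
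equicontinuous and have period $L/N\to0$, so in the limit
$\av{|\phi(x)|^4}=q$ and $\av{|\phi'(x)|^4}=q'$ everywhere. Each term of
$H_a(\phi^\sharp)-H_a(\phi)$ contains a factor $\tilde e_m$, so its mean
converges to the corresponding planar expression. The quadratic part tends to
$ad(s'-s)$.

For the quartic part let $\Delta=\phi'-\phi$. In the disc $|z|^2\le d$, of area
$d$, write $\phi^\sharp=\phi'+\varrho$ with $\varrho=-(1-P_d)\Delta$. Outside it,
write $\phi^\sharp=\phi+\varrho$ with $\varrho=P_d\Delta$. Let
$\|\cdot\|_{p,t}$ be the $L^p$ norm over the randomness and over the circle
$|z|^2=t$ with normalized measure.

By Parseval's identity, $\|\varrho\|_{2,t}^2$ is at most a constant times the
probability that a Poisson variable of mean $t$ is at least $d$ (for $t\le d$) or
less than $d$ (for $t>d$). Chernoff's bound gives
\[
\|\varrho\|_{2,t}^2\le C\,\pi_d(t),\qquad
\pi_d(t)=\exp\!\Big[-\frac{(t-d)^2}{2\max(t,d)}\Big].
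\]
On each circle $P_d$ is a Fourier partial sum. By the theorem of
M.~Riesz~\cite{zygmund}, these sums are uniformly bounded on $L^6$, so
$\|\varrho\|_{6,t}\le C$ independently of $d$. Interpolation gives
$\|\varrho\|_{4,t}\le C\pi_d(t)^{1/8}$.

By H\"older's inequality, dropping $\varrho$ changes the mean quartic energy by
at most $C\int_0^\infty\pi_d(t)^{1/8}\,dt\le C\sqrt d$. Therefore
\begin{equation}
\lim\av{H_a(\phi^\sharp)-H_a(\phi)}
=d\,\big[a(s'-s)+\tfrac12(q'-q)\big]+O(\sqrt d).
\label{energy}
\end{equation}
Equations~\eqref{entropy}, \eqref{local} and~\eqref{energy} bound the left side
of~\eqref{goal} by $C/\sqrt d$, with $C$ independent of $d$. Letting
$d\to\infty$ completes the proof.

\begin{thebibliography}{99}
\bibitem{masker} W.~E. Masker, S. Marcelja, R.~D. Parks, Phys. Rev. 188 (1969) 745.
\bibitem{gorkov} L.~P. Gor'kov, JETP Lett. 11 (1970) 32.
\bibitem{tucker} J.~R. Tucker, B.~I. Halperin, Phys. Rev. B 3 (1971) 3768.
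\bibitem{qiao} L. Qiao \textit{et al.}, Sci. Rep. 8 (2018) 14104;
L. Qiao, D. Li, B. Rosenstein, arXiv:1709.01750.
\bibitem{vodolazov} D.~Y. Vodolazov \textit{et al.}, Phys. Rev. Lett. 91 (2003) 157001.
\bibitem{ullah} S. Ullah, A.~T. Dorsey, Phys. Rev. B 44 (1991) 262.
\bibitem{tinh} B.~D. Tinh, D. Li, B. Rosenstein, Phys. Rev. B 81 (2010) 224521.
\bibitem{dang} Dang and Tinh, The voltage--current characteristics of
superconductors under magnetic field, Eur. Phys. J. B (2022),
doi:10.1140/epjb/s10051-022-00300-5.
\bibitem{vi} T.~K. Vi, B.~D. Tinh, N.~Q. Duc, C.~G. Bao, L.~V. Hoang,
L.~X.~T. Tai, N.~V. Hung, arXiv:2603.26146 (2026).
\bibitem{thompson} R.~S. Thompson, C.-R. Hu, Phys. Rev. Lett. 27 (1971) 1352.
\bibitem{troy} R.~J. Troy, A.~T. Dorsey, Phys. Rev. B 47 (1993) 2715.
\bibitem{lmr} D. Li, A.~M. Malkin, B. Rosenstein, arXiv:cond-mat/0411097 (2004).
\bibitem{blum} T. Blum, M.~A. Moore, Phys. Rev. B 56 (1997) 372.
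\bibitem{tesanovic} Z. Te\v sanovi\'c \textit{et al.}, Phys. Rev. Lett. 69 (1992) 3563.
\bibitem{rmp} B. Rosenstein, D. Li, Rev. Mod. Phys. 82 (2010) 109.
\bibitem{br} V.~I. Bogachev, M. R\"ockner, J. Funct. Anal. 133 (1995) 168.
\bibitem{bkrs} V.~I. Bogachev, N.~V. Krylov, M. R\"ockner, S.~V. Shaposhnikov,
\textit{Fokker--Planck--Kolmogorov Equations}, AMS, 2015, Sec.~3.1.
\bibitem{bh} D. Bl\"omker, M. Hairer, Commun. Math. Phys. 251 (2004) 515.
\bibitem{cfm} D. Cordero-Erausquin, M. Fradelizi, B. Maurey,
J. Funct. Anal. 214 (2004) 410.
\bibitem{abrikosov} A.~A. Abrikosov, Sov. Phys. JETP 5 (1957) 1174.
\bibitem{lo} A.~I. Larkin, Yu.~N. Ovchinnikov, Sov. Phys. JETP 41 (1976) 960.
\bibitem{hm} J. Hu, A.~H. MacDonald, Phys. Rev. Lett. 71 (1993) 432.
\bibitem{kn} Y. Kato, N. Nagaosa, Phys. Rev. B 48 (1993) 7383.
\bibitem{holley} R. Holley, Commun. Math. Phys. 23 (1971) 87.
\bibitem{hr} F.~D.~M. Haldane, E.~H. Rezayi, Phys. Rev. B 31 (1985) 2529.
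\bibitem{barthe} F. Barthe, Invent. Math. 134 (1998) 335.
\bibitem{cc} E.~A. Carlen, D. Cordero-Erausquin, Geom. Funct. Anal. 19 (2009) 373.
\bibitem{bgl} D. Bakry, I. Gentil, M. Ledoux, \textit{Analysis and Geometry of
Markov Diffusion Operators}, Springer, 2014, Ch.~5.
\bibitem{zygmund} A. Zygmund, \textit{Trigonometric Series}, Cambridge
University Press, 1959, Ch.~VII.
\end{thebibliography}

\end{document}
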